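\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Limit points of densities of transverse sets]{Limit points of commuting probabilities and of densities of transverse sets in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a product of finite groups is called transverse if fixing all coordinates but one always leaves a subgroup or the empty set. Fix $r$, and impose any number of transverse conditions, each in at most $r$ variables, on any number of independent random elements of arbitrary finite groups. We show that the resulting probabilities satisfy Joseph's first two conjectures: every limit point is rational and has a gap below it. The theorems of Hegarty and Eberhard concern the single condition $xy=yx$. For $r=2$ we prove Joseph's third conjecture as well. We also prove all three conjectures for the probability that random elements of given subgroups commute along the edges of a graph.
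\end{abstract}

\maketitle

\section{Introduction}

Write $\cG$ for the class of finite groups. The \emph{commuting probability} of $G\in\cG$ is
\begin{equation}
\Pr(G):=\frac{|\{(x,y)\in G^2: xy=yx\}|}{|G|^2}.
\end{equation}
The set $\Pr(\cG)$ is sparse near $1$. It misses the interval $(5/8,1)$ \cite{G}, and its part above $11/32$ was worked out by Rusin \cite{R}. Joseph \cite{J} proposed that it is sparse everywhere. We formulate his conjectures for an arbitrary set $S\subseteq[0,1]$, his own case being $S=\Pr(\cG)$. As in \cite{H}, the elements of $S$ are counted among its limit points.

\medskip
\noindent{\bf Joseph's first conjecture.} \emph{$S$ has no irrational limit point.}

\noindent{\bf Joseph's second conjecture.} \emph{Each limit point $l$ of $S$ is the right endpoint of an interval $(l-\epsilon,l)$ disjoint from $S$.}

\noindent{\bf Joseph's third conjecture.} \emph{$S\cup\{0\}$ is closed.}
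\medskip

Hegarty \cite{H} proved the first two conjectures for the limit points of $\Pr(\cG)$ in $(2/9,1]$. Eberhard removed the restriction to this interval, and Browning settled the third conjecture and the order type.

\begin{theorem}[Eberhard \cite{E}, Browning \cite{B}]\label{known}
All three conjectures hold for $\Pr(\cG)$. Its order type under $>$ is $\omega^\omega$.
\end{theorem}

Both proofs start from a structure theorem of P.\,M. Neumann \cite{N} and go on to calculate with commutators. This leads us to ask:

\medskip
\emph{How much about the relation $xy=yx$ is really needed for Joseph's conjectures?}
\medskip

We shall see that, for the first two, it is enough to know that centralisers are subgroups. The number of variables and the number of relations need not even be bounded.

\begin{definition}
Let $G_1,\dots,G_k$ be finite groups. A set $X\subseteq G_1\times\dots\times G_k$ is \emph{transverse} if, for each $i$ and each choice of the coordinates other than $x_i$, the set $\{x_i:(x_1,\dots,x_k)\in X\}$ is empty or a subgroup of $G_i$. It has \emph{rank at most $r$} if it is an intersection of transverse sets, each depending on at most $r$ coordinates. Its \emph{density} is $\mu(X):=|X|/(|G_1|\cdots|G_k|)$. We let $\cD_r$ be the set of densities of all sets of rank at most $r$, for all $k$ and all $G_1,\dots,G_k$.
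\end{definition}

The word ``transverse'' is taken from \cite{BGM}, which treats products of two vector spaces and shows that, even there, such a set need not be defined by bilinear equations.

\begin{main}
Let $r\in\mathbb N$ and let $l$ be a limit point of $\cD_r$. Then

(i) $l\in\mathbb Q$,

(ii) $\cD_r\cap(l-\epsilon,l)=\emptyset$ for some $\epsilon=\epsilon_{l,r}>0$.
\end{main}

To apply this to commutation, let $\Gamma$ be a simple graph on $\{1,\dots,k\}$ with at least one edge, and let $H_1,\dots,H_k$ be subgroups of a finite group $G$. Choose $x_i\in H_i$ uniformly and independently, and put
\begin{equation}
{\Pr}_\Gamma(H_1,\dots,H_k):=\mathbb P\big(x_ix_j=x_jx_i\text{ for every edge $ij$ of }\Gamma\big).
\end{equation}
Let $\cP_\Gamma$ be the set of these numbers as $G$ and the $H_i$ vary, and let $\cP$ be the union of the $\cP_\Gamma$ over all such graphs. Then $\Pr(\cG)\subseteq\cP_\Gamma\subseteq\cP\subseteq\cD_2$.

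\begin{corollary}\label{cor}
Every limit point $l$ of $\cP$ is rational, and $\cP$ misses an interval $(l-\epsilon_l,l)$. Here $\epsilon_l>0$ is independent of the graph, the group and the subgroups.
\end{corollary}

A single edge gives the commuting probability of two subgroups, studied for example in \cite{DLMS,DS}. This includes the ratio of the number of orbits of a group of automorphisms of $G$ to $|G|$. A complete graph with every $H_i=G$ gives the probability $\Pr_k(G)$ that $k$ elements commute pairwise \cite{L,LS}. As far as we know, Corollary \ref{cor} is new already in these cases.

The third conjecture does not pass to subsets, so it has to be proved separately for each set.

\begin{theorem}\label{closed}
Let $S$ be $\cD_2\setminus\{0\}$, or $\cP$, or one of the sets $\cP_\Gamma$. Then all three of Joseph's conjectures hold for $S$. The non-isolated points of $S$ are exactly the numbers $s/q$ with $s\in S$ and $q\geq2$ an integer, and the order type of $S$ under $>$ is $\omega^\omega$.
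\end{theorem}

The subgroups are essential here. We show in Proposition \ref{fail} that the third conjecture is false for $\Pr_k(\cG)$ when $k\geq9$.

The Main Theorem contains two further known results. One is Eberhard's theorem on the zero sets of bilinear maps of finite abelian groups \cite{E}. The other arises when every $G_i$ has order $2$. A non-empty set of rank at most $r$ is then the family of independent sets of a hypergraph with edges of size at most $r$. Rationality of independence densities was studied by Bonato, Brown, Mitsche and Pra\l at \cite{BBMP}, and Balister, Bollob\'as and Gunderson \cite{BBG} proved that for bounded rank these densities form a closed set with no infinite increasing sequence.

Section 2 contains preliminaries. In Section 3 we prove the Main Theorem, without using Theorem \ref{known} or Neumann's theorem. Theorem \ref{closed} is proved in Section 4. In Section 5 we examine the hypotheses and say what remains open.

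\section{Preliminaries}

All groups are finite. For a non-empty finite set $C$, we write $\E_C$ and $\Var_C$ for mean and variance under the uniform distribution on $C$, and $\mu_C(A):=|A\cap C|/|C|$. If $L,H$ are subgroups of a group and $C$ is a left coset of $H$, then $L\cap C$ is empty or a left coset of $L\cap H$. Hence
\begin{equation}\label{coset}
\mu_C(L)\in\{0,\ \mu_H(L)\}.
\end{equation}

Following \cite{H}, we call $S\subseteq[0,1]$ \emph{good} if it satisfies Joseph's first two conjectures. A good set has a gap below every real number, whether or not that number is a limit point.

To avoid repeatedly passing to subsequences, we fix a non-principal ultrafilter on $\mathbb N$. The expressions $\lim$, $o(1)$ and ``for almost all $n$'' refer to it, and ``bounded'' means bounded independently of $n$. Thus $S$ is good if and only if, for every sequence $(s_n)$ in $S$, the number $l=\lim s_n$ is rational and $s_n\geq l$ for almost all $n$.

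If $X\subseteq G\times\Omega$, we denote its sections by
\[
X_x:=\{\omega\in\Omega:(x,\omega)\in X\},\qquad X^\omega:=\{x\in G:(x,\omega)\in X\}.
\]

\begin{lemma}\label{basic}
(i) Transversality is preserved by taking intersections and by fixing a coordinate.

(ii) A non-empty transverse set contains $(1,\dots,1)$.

(iii) A proper transverse subset of a product of $s$ groups has density at most $1-2^{-s}$.
\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), replace the coordinates of a point of the set by $1$, one at a time. For (iii), use induction on $s$, the case $s=0$ being trivial. If $(x,\omega)\notin X$, then at least half of the elements $y\in G_1$ lie outside $X^\omega$. For each of them the section $X_y$ is proper, so its complement has density at least $2^{1-s}$.
\end{proof}

Bounds of the next kind are known; see \cite{ST}. We include the short proof.

\begin{lemma}\label{avoid}
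Suppose that at most $N$ left cosets of subgroups of a group $H$ are given, none containing $1$. Then the complement of their union has density at least $c_N:=1/(2^NN!)$ in $H$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. If each coset has density at most $1/(2N)$, the complement has density at least $1/2$. Otherwise one of the cosets is $aL$ with $(H:L)<2N$. This coset is disjoint from $L$. Each of the others meets $L$ in the empty set or in a left coset not containing $1$. Induction inside $L$ gives the bound $c_{N-1}/(2N)=c_N$.
\end{proof}

Our inductions will pass through the following intermediate classes.

\begin{definition}
Let $r,j\geq0$. A subset of $G_1\times\dots\times G_k$ has \emph{type $(r,j)$} if it is an intersection of transverse sets, each depending only on $x_1,\dots,x_j$ and at most $r$ other coordinates. We append trivial groups where necessary so that $k\geq j$. The set of densities of sets of type $(r,j)$ is denoted by $\cD_{r,j}$.
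\end{definition}

Thus $\cD_{0,0}=\{0,1\}$ and $\cD_{r,0}=\cD_r$. Fixing $x_1$ in a set of type $(r,j+1)$ gives a set of type $(r,j)$. To lower $r$ we use the usual dichotomy between a large matching and a small cover, as in the work on independence densities \cite{BBG,BBMP}.

\begin{lemma}\label{cover}
For all $r\geq0$ and $\eta>0$ there is an integer $j\geq1$ with the following property. Let $X$ be a non-empty intersection of proper transverse sets, called constraints, each involving at most $r+1$ coordinates. Then there is a set $J$ of at most $j$ coordinates such that either

(a) every constraint involves a coordinate in $J$, or

(b) the intersection of the constraints involving only coordinates in $J$ has density at most $\eta$.

In particular, after the coordinates are reordered, any set of type $(r+1,0)$ either has type $(r,j)$ or lies in a set of type $(r,j)$ and density at most $\eta$.
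\end{lemma}

\begin{proof}
Choose $t\geq1$ with $(1-2^{-r-1})^t\leq\eta$ and put $j=(r+1)t$. If some $t$ constraints involve pairwise disjoint sets of coordinates, then they are independent events, and (b) follows from Lemma \ref{basic}(iii). Otherwise take a maximal family of constraints with pairwise disjoint sets of coordinates. The union $J$ of these sets satisfies (a). For the last assertion, note also that the empty set has every type.
\end{proof}

\section{Proof of Main Theorem}

We first show that an almost sharp upper bound for the density of a set of given type can be certified by a bounded number of points outside it.

\begin{lemma}\label{cert}
For all $r,j\geq0$ and $\eta>0$ there is an integer $N=N(r,j,\eta)$ with the following property. If $X$ has type $(r,j)$, then its complement contains a set $W$ of at most $N$ points such that every transverse subset $Y$ of the same product with $Y\cap W=\emptyset$ satisfies $\mu(Y)\leq\mu(X)+\eta$.
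\end{lemma}

\begin{proof}
We use induction on $(r,j)$ in lexicographic order. Suppose $X$ has type $(0,0)$. If $X$ is the whole product, take $W=\emptyset$. If $X$ is empty, take $W=\{(1,\dots,1)\}$ and apply Lemma \ref{basic}(ii).

Next let $X\subseteq G\times\Omega$ have type $(r,j+1)$, where $G=G_1$. Put $m=\lceil2/\eta\rceil$. For $g_1,\dots,g_m\in G$, write $g_{ab}=g_a^{-1}g_b$. If the $g_a$ are uniform and independent, then $g_{ab}$ is uniform for $a\neq b$. We can therefore fix them so that
\begin{equation}\label{sample}
\frac1{m^2}\sum_{a,b}\mu(X_{g_{ab}})\leq\mu(X)+\frac1m .
\end{equation}
For a subgroup $L$ of $G$, we have $g_{ab}\in L$ exactly when $g_aL=g_bL$. By the Cauchy--Schwarz inequality, this happens for at least $m^2/(G:L)$ pairs $(a,b)$. Apply this to the non-empty sections $Y^\omega$ of an arbitrary transverse set $Y$, and average over $\omega$. We get
\begin{equation}\label{cs}
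\mu(Y)\leq\frac1{m^2}\sum_{a,b}\mu(Y_{g_{ab}}).
\end{equation}
Each $X_{g_{ab}}$ has type $(r,j)$. Let $W_{ab}$ be the set supplied for it by induction, with $\eta/2$ in place of $\eta$, and put $W=\bigcup_{a,b}\{g_{ab}\}\times W_{ab}$. If $Y$ misses $W$, then $\mu(Y_{g_{ab}})\leq\mu(X_{g_{ab}})+\eta/2$ for all $a,b$. Now \eqref{sample} and \eqref{cs} give $\mu(Y)\leq\mu(X)+\eta$.

Finally let $X$ have type $(r+1,0)$. By Lemma \ref{cover}, after reordering the coordinates, $X$ lies in a set $X'$ of type $(r,j)$ with $\mu(X')\leq\mu(X)+\eta/2$, where $j$ depends only on $r$ and $\eta$. The set $W$ belonging to $X'$ and $\eta/2$ serves for $X$ and $\eta$.
\end{proof}

In the next two lemmas, $X\subseteq G\times\Omega$ has type $(r,j+1)$, with $G=G_1$, and
\[
d(x):=\mu(X_x)\in\cD_{r,j}\qquad(x\in G).
\]
In general, small variance says nothing about the minimum of a function. The point of the proof is that for $d$ it does.

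\begin{lemma}\label{min}
For every $\gamma>0$ there is $\delta=\delta(r,j,\gamma)>0$ such that, for every left coset $C$ of a subgroup of $G$,
\[
\Var_Cd<\delta\quad\Longrightarrow\quad\min_Cd>\E_Cd-\gamma.
\]
\end{lemma}

\begin{proof}
Let $d$ attain its minimum on $C$ at $x$, and write $C=xH$. Apply Lemma \ref{cert} to $X_x$ with $\eta=\gamma/2$, obtaining $W\subseteq\Omega\setminus X_x$ with $|W|\leq N$. For $\omega\in W$, the set $\{h\in H:xh\in X^\omega\}$ is empty or a left coset of $H\cap X^\omega$, and it does not contain $1$. By Lemma \ref{avoid}, a proportion at least $c_N$ of the elements $h\in H$ lie in none of these sets. For such $h$ the transverse set $X_{xh}$ misses $W$, so $d(xh)\leq d(x)+\gamma/2$. If $d(x)\leq\E_Cd-\gamma$, it follows that $\Var_Cd\geq c_N\gamma^2/4$. We take this number as $\delta$.
\end{proof}

For $B\subseteq\Omega$, put $d_B(x):=\mu(X_x\cap B)$, so that $d_\Omega=d$.

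\begin{lemma}\label{var}
Let $H$ be a subgroup of $G$.

(i) For every left coset $C$ of $H$ and every $B\subseteq\Omega$, we have $\Var_Cd_B\leq\Var_Hd$.

(ii) Let $M\geq1$, and suppose that $\E_Ld\leq e$ for every subgroup $L$ of index at most $M$ in $H$. Then $\Var_Hd\leq e-\E_Hd+1/M$.
\end{lemma}

\begin{proof}
(i) Put $\kappa_C(\omega,\omega')=\mu_C(X^\omega\cap X^{\omega'})-\mu_C(X^\omega)\mu_C(X^{\omega'})$. Then
\[
\Var_Cd_B=\E_{\omega,\omega'\in\Omega}\,1_B(\omega)1_B(\omega')\,\kappa_C(\omega,\omega').
\]
We have $\kappa_H\geq0$, since the index of an intersection of two subgroups is at most the product of their indices. It suffices to check that $\kappa_C\leq\kappa_H$. If $X^\omega$ or $X^{\omega'}$ misses $C$, then $\kappa_C(\omega,\omega')=0$. Otherwise, by \eqref{coset}, the subtracted products in $\kappa_C$ and $\kappa_H$ are equal, and $\mu_C(X^\omega\cap X^{\omega'})\leq\mu_H(X^\omega\cap X^{\omega'})$.

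(ii) We have
\[
\E_Hd^2=\E_{\omega\in\Omega}\Big(\mu_H(X^\omega)\,\E_{H\cap X^\omega}d\Big),
\]
where empty sections contribute $0$. A term with $\mu_H(X^\omega)\geq1/M$ is at most $e\,\mu_H(X^\omega)$, and any other term is at most $1/M$. So $\Var_Hd\leq(e-\E_Hd)\,\E_Hd+1/M$. As $\E_Hd\leq\min(e,1)$, the claim follows.
\end{proof}

\begin{lemma}\label{key}
Assume that $\cD_{r,j}$ is good. Let $X_n\subseteq G_n\times\Omega_n$ be a sequence of sets of type $(r,j+1)$, where $G_n$ now denotes the first factor, and let $d_n$ be the associated functions. Then there are normal subgroups $H_n$ of bounded index in $G_n$ with $\Var_{H_n}d_n=o(1)$.
\end{lemma}

\begin{proof}
For a sequence $H=(H_n)$ of subgroups of bounded index, put
\[
e(H)=\lim\E_{H_n}d_n,\qquad v(H)=\lim\Var_{H_n}d_n,
\]
and let $e$ be the supremum of $e(H)$ over all such sequences. Given $H$ and $M$, choose $L_n$ to maximise $\E_{L_n}d_n$ among the subgroups of index at most $M$ in $H_n$. Lemma \ref{var}(ii) gives $v(H)\leq e(L)-e(H)+1/M$. Since $e(L)\leq e$ and $M$ is arbitrary,
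\begin{equation}\label{incr}
v(H)\leq e-e(H).
\end{equation}

We claim that the supremum is attained. As $\cD_{r,j}$ is good, there is $\gamma>0$ with $\cD_{r,j}\cap(e-2\gamma,e)=\emptyset$. Take $\delta$ from Lemma \ref{min}, and choose $H$ with $e-e(H)<\min(\gamma,\delta)$. For almost all $n$ we have $\E_{H_n}d_n>e-\gamma$ and, by \eqref{incr}, $\Var_{H_n}d_n<\delta$. Hence $d_n>e-2\gamma$ everywhere on $H_n$. But $d_n$ takes its values in $\cD_{r,j}$, so in fact $d_n\geq e$ everywhere on $H_n$.

This remains true when $H_n$ is replaced by its normal core, whose index is still bounded. Then $e(H)=e$, and \eqref{incr} gives $v(H)=0$.
\end{proof}

We now prove the Main Theorem by showing that every $\cD_{r,j}$ is good. This is clear for $\cD_{0,0}$, and the induction has two steps.

\medskip
\noindent\emph{Step 1: If $\cD_{r,j}$ is good, then so is $\cD_{r,j+1}$.}
Let $X_n$ be sets of type $(r,j+1)$, put $l=\lim\mu(X_n)$, and take $H_n$ from Lemma \ref{key}. For almost all $n$ the index of $H_n$ has the same value $m$. Let $C_{n,1},\dots,C_{n,m}$ be its cosets, let $t_{n,i}\in\cD_{r,j}$ be the minimum of $d_n$ on $C_{n,i}$, and put $t_i=\lim t_{n,i}$. By hypothesis, $t_i$ is rational and $t_{n,i}\geq t_i$ for almost all $n$.

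By Lemma \ref{var}(i), the variance of $d_n$ on $C_{n,i}$ is $o(1)$. By Lemma \ref{min}, its mean there is $t_{n,i}+o(1)$. Since $\mu(X_n)=\E_{G_n}d_n$, we obtain
\[
l=\frac1m\sum_{i=1}^mt_i\in\mathbb Q,\qquad\text{and}\qquad\mu(X_n)\geq\frac1m\sum_{i=1}^mt_{n,i}\geq l
\]
for almost all $n$.

\medskip
\noindent\emph{Step 2: If $\cD_{r,j}$ is good for every $j$, then so is $\cD_{r+1,0}$.}
There is nothing to prove at the limit point $0$. If $l>0$, then Lemma \ref{cover} gives $\cD_{r+1,0}\cap(l/2,1]\subseteq\cD_{r,j}$ for some $j$, and both assertions about $l$ follow. The Main Theorem is proved.\qed

\section{Proof of Theorem \ref{closed}}

In this section all groups and sets depend on a suppressed index $n$, and assertions about them are meant to hold for almost all $n$. A property holds for \emph{almost every} element of a set if the proportion of exceptions is $o(1)$.

For a real function $F$ on $H\times K$, we use the cut norm
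\[
\|F\|:=\max_{f,g}\big|\E_{x\in H,\,y\in K}F(x,y)f(x)g(y)\big|,
\]
where $f$ and $g$ take values in $[0,1]$. The maximum is attained at indicator functions. Our first lemma is a regularity lemma in which every pair is regular and only one non-zero density occurs.

\begin{lemma}\label{reg}
Let $R\subseteq H\times K$ be transverse. There are normal subgroups $H_0\leq H$ and $K_0\leq K$ of bounded index, a positive integer $m$ independent of $n$, and a transverse set $\bar R$ which is a union of cosets of $H_0\times K_0$, such that
\begin{equation}\label{cut}
\big\|1_R-m^{-1}1_{\bar R}\big\|=o(1).
\end{equation}
\end{lemma}

\begin{proof}
The set $R$ has type $(0,2)$ with either factor first, so two applications of Lemma \ref{key} give $H_0$ and $K_0$. Call the cosets of $H_0\times K_0$ \emph{cells}. Let $P$ be the operator averaging over cosets of $H_0$ in the first variable, and $Q$ the one averaging over cosets of $K_0$ in the second. By Lemma \ref{var}(i),
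\[
\E_H|d_B-Pd_B|\leq(\Var_{H_0}d)^{1/2}=o(1)
\]
uniformly in $B\subseteq K$. So $\|1_R-P1_R\|=o(1)$, and likewise $\|1_R-Q1_R\|=o(1)$. Since $P$ does not increase the cut norm, $\|1_R-PQ1_R\|=o(1)$.

Label the boundedly many cells, and replace the value of $PQ1_R$ on each by its limit. The resulting function $\rho$ satisfies $\|1_R-\rho\|=o(1)$. Splitting $H$ according to sign gives, for every $B\subseteq K$,
\begin{equation}\label{rows}
\E_{x\in H}\big|\E_{y\in K}(1_R-\rho)(x,y)1_B(y)\big|\leq2\|1_R-\rho\|=o(1).
\end{equation}

Write $\rho(C,D)$ for the value of $\rho$ on the cell $C\times D$, and suppose that it is positive. The numbers $\mu_D(R_x)$ lie in $\{0,1,\frac12,\frac13,\dots\}$. So \eqref{rows} with $B=D$ shows that $\rho(C,D)$ is the reciprocal of an integer, and that $\mu_D(R_x)=\rho(C,D)$ for almost every $x\in C$. By \eqref{coset}, $\mu_{K_0}(R_x)=\mu_D(R_x)$ for these $x$. Thus $\rho(C,K_0)=\rho(C,D)$. Exchanging the factors, we get $\rho(H_0,K_0)=\rho(C,K_0)$.

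Hence all positive values of $\rho$ equal a single number $1/m$; we take $m=1$ if there are none. Let $\bar R$ be the support of $\rho$. Then \eqref{cut} holds.

If $\rho$ is positive somewhere on $C\times K$, then for almost every $x\in C$ each $\mu_{D'}(R_x)$ is $0$ or $1/m$, and so equals $\rho(C,D')$ by \eqref{rows}. The section of $\bar R$ at any point of $C$ is therefore $R_xK_0$ for such an $x$, which is a subgroup. The same holds in the other direction, so $\bar R$ is transverse.
\end{proof}

We call $R\subseteq H\times K$ a \emph{commutation relation} if there are homomorphisms $\alpha,\beta$ from $H,K$ to a finite group such that $R=\{(x,y):[\alpha(x),\beta(y)]=1\}$. Intersections of commutation relations, and their preimages under homomorphisms of the two factors, are again commutation relations.

Part (ii) of the next lemma extends to pairs of subgroups an equidistribution phenomenon that Browning \cite{B} found for a single group. The way we bound the number of commutators is taken from \cite{E}, where it is credited to F. Manners.

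\begin{lemma}\label{comm}
In Lemma \ref{reg}, suppose that $\bar R\neq\emptyset$. Then the projections $H_1,K_1$ of $\bar R$ to $H,K$ are subgroups containing $H_0,K_0$ respectively. Moreover:

(i) If $m=1$, then $R\cap(H_1\times K_1)=\bar R$.

(ii) If $R$ is a commutation relation, then $\bar R$ is a commutation relation on $H_1\times K_1$.
\end{lemma}

\begin{proof}
The projections are the sections of $\bar R$ at $1$, so they are subgroups, and $\bar R$ contains $H_0\times K_1$ and $H_1\times K_0$. By \eqref{rows} with the factors exchanged, every subgroup $L$ of bounded index in $H_0$ satisfies
\begin{equation}\label{generic}
(L:L\cap R^y)=m\quad\text{for almost every }y\in K_1.
\end{equation}
The corresponding statement holds for subgroups of $K_0$.

(i) The elements $y\in K_1$ with $H_0\subseteq R^y$ form the set $K_1\cap\bigcap_{x\in H_0}R_x$. By \eqref{generic} it contains almost every element of $K_1$. It is a subgroup, so it equals $K_1$. Likewise $K_0\subseteq R_x$ for all $x\in H_1$. Thus $R\cap(H_1\times K_1)$ is a union of cells, and (i) follows from \eqref{cut}.

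(ii) We work in $E=\langle\alpha(H_1),\beta(K_1)\rangle$ and omit $\alpha$ and $\beta$ from the notation. We use the identities
\begin{equation}\label{ids}
[xx',y]=[x,y]^{x'}[x',y],\qquad[x,yy']=[x,y'][x,y]^{y'}.
\end{equation}

Every element of $K_1$ is a product of two elements satisfying \eqref{generic} with $L=H_0$, and $R^{yy'}\supseteq R^y\cap R^{y'}$. By this and the symmetric statement, there is a bounded $M$ such that
\[
(H_1:H_1\cap R^y)\leq M,\qquad(K_1:K_1\cap R_x)\leq M\qquad(x\in H_1,\ y\in K_1).
\]
Let $\Delta=\{[x,y]:x\in H_1,\ y\in K_1\}$. A commutator $[x,y]$ is unchanged if we replace $x$ by any $x'\in(H_1\cap R^y)x$, and then $y$ by any element of $(K_1\cap R_{x'})y$. So each value is taken by a proportion at least $M^{-2}$ of all pairs, and $|\Delta|\leq M^2$.

By \eqref{ids}, the conjugates of elements of $\Delta$ under $H_1$ lie in $\Delta\Delta^{-1}$, and those under $K_1$ lie in $\Delta^{-1}\Delta$. After replacing $H_0$ and $K_0$ by smaller normal subgroups of bounded index, we may therefore assume that both centralise $\Delta$. The set $\bar R$ is still a union of cells, and \eqref{cut} and \eqref{generic} are unaffected.

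For $y\in K_1$, the map $u\mapsto[u,y]$ is now a homomorphism on $H_0$ with kernel $H_0\cap R^y$. Its image $N_y$ has order $m$ for almost every $y$. Put $N=\bigcup_{y\in K_1}N_y\subseteq\Delta$. We claim that $N=N_z$ for almost every $z\in K_0$.

Indeed, take an element $[x,y]$ of $N$, with $x\in H_0$ and $y\in K_1$, and put $L=H_0\cap R^y$. By \eqref{generic}, for almost every $z\in K_0$ the groups $\{[u,z]:u\in L\}$, $N_z$ and $N_{yz}$ all have order $m$. Since
\[
[u,yz]=[u,z][u,y]\qquad(u\in H_0),
\]
the first of these groups lies in the other two, so all three coincide. Taking $u=x$ gives $[x,y]\in N_z$. As $|N|$ is bounded, the claim follows.

Thus $N$ is a subgroup of order $m$, and $N=[H_0,K_1]=[H_0,K_0]$. By symmetry $N=[H_1,K_0]$ as well. So $N$ is normalised by both $K_1$ and $H_1$, and is normal in $E$. It also follows that, on $H_1\times K_1$, the condition $[x,y]\in N$ depends only on the cell $C\times D$ containing $(x,y)$.

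If the condition fails, the cell misses $R$. Suppose it holds. For almost every $y\in D$ we have $N_y=N$, and then $[ux,y]=[u,y]^x[x,y]$ is trivial for a proportion $1/m$ of the elements $u\in H_0$. So $R$ has density $1/m+o(1)$ in the cell. By \eqref{cut}, we conclude that $\bar R=\{(x,y)\in H_1\times K_1:[x,y]\in N\}$. This is the commutation relation defined by the maps to $E/N$.
\end{proof}

Let $S$ be as in Theorem \ref{closed}. The first two conjectures hold for $S$ by the Main Theorem. We prove the rest in four steps.

\medskip
\noindent\emph{Step 1: Two constructions.}
Suppose we are given groups $G_1,\dots,G_k$ and, for each edge $e=ij$ of $\Gamma$, a commutation relation on $G_i\times G_j$ defined by homomorphisms to a group $E_e$. Then the set of tuples satisfying all these relations has density in $\cP_\Gamma$. To see this, map $G_i$ to $\prod_eE_e$, using the given homomorphism when $i\in e$ and the trivial one otherwise, and let $H_i$ be the image.

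Secondly, $S$ is closed under multiplication by $\Pr(D)$, for any finite group $D$. For $\cD_2$, add two new coordinates from $D$ and require them to commute. For $\cP_\Gamma$, pass to $G\times D$ and enlarge $H_i$ to $H_i\times D$ at the two ends of one edge. Every $1/q$ with $q\in\mathbb N$ lies in $\Pr(\cG)$ \cite[Corollary 5.3.3]{C}. Also, an extraspecial group of order $p^{2t+1}$ has commuting probability $p^{-1}(1+(p-1)p^{-2t})$, which decreases to $1/p$. Hence $s/q\in S$ for all $s\in S$ and $q\in\mathbb N$, and this point is non-isolated when $q\geq2$.

\medskip
\noindent\emph{Step 2: Bounding the number of coordinates.}
Consider a sequence in $S$ with limit $l>0$, and let $X\subseteq G_1\times\dots\times G_k$ be the corresponding sets. We may assume that $X$ is defined by one transverse relation $R_{ij}\subseteq G_i\times G_j$ for each edge $ij$ of a fixed graph, and that these are commutation relations if $S$ is $\cP$ or $\cP_\Gamma$.

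For $\cP_\Gamma$ this holds by definition. In the other cases, apply Lemma \ref{cover} with $r=1$ and $\eta=l/2$. It gives a bounded set $J$ such that each proper constraint involves at most one coordinate outside $J$. Merge all the coordinates outside $J$ into one, ranging over the direct product of their groups. Regard constraints on one coordinate as constraints on two, and intersect those belonging to the same pair. This gives the required form, with a complete graph of bounded, and hence fixed, size.

\medskip
\noindent\emph{Step 3: The limit.}
Apply Lemma \ref{reg} to each $R_{ij}$, obtaining $\bar R_{ij}$ and $m_{ij}$. Let $\bar X$ be the set defined by the relations $\bar R_{ij}$. In the formula $\mu(X)=\E\prod_{ij}1_{R_{ij}}(x_i,x_j)$, replace the factors by $m_{ij}^{-1}1_{\bar R_{ij}}$, one at a time. When all coordinates other than $x_i,x_j$ are fixed, the product of the other factors has the form $f(x_i)g(x_j)$ with $0\leq f,g\leq1$. So, by \eqref{cut},
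\begin{equation}\label{count}
\mu(X)=\mu(\bar X)\prod_{ij}m_{ij}^{-1}+o(1).
\end{equation}
The set $\bar X$ is a union of cosets of a subgroup of bounded index, so its density takes only finitely many values as $n$ varies. The main term in \eqref{count} therefore equals $l$. In particular every $\bar R_{ij}$ is non-empty.

Let $G_i^*\leq G_i$ be the intersection of the projections to $G_i$ of the sets $\bar R_{ij}$, with $G_i^*=G_i$ if $i$ is an isolated vertex. Then $\bar X\subseteq\prod_iG_i^*$. The density $s$ of $\bar X$ in this product belongs to $S$. This is clear for $\cD_2$, and in the other cases it follows from Lemma \ref{comm}(ii) and Step 1. Now
\[
l=s/q,\qquad\text{where}\qquad q=\prod_{ij}m_{ij}\prod_i(G_i:G_i^*).
\]
So $l\in S$ by Step 1, which proves the third conjecture.

If $q=1$, then $X=\bar X$ by Lemma \ref{comm}(i), so $\mu(X)=l$. When $l$ is non-isolated we can start from a sequence avoiding $l$, and then $q\geq2$. Together with Step 1, this identifies the non-isolated points.

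\medskip
\noindent\emph{Step 4: The order type.}
Only finitely many of the sets $q^{-1}S$ meet a given interval $[\eta,1]$ with $\eta>0$. So Step 3 and induction show that the $t$-th derived set of $S\cup\{0\}$ is contained in
\[
\{0\}\cup\bigcup_{q\geq2^t}q^{-1}S\ \subseteq\ [0,2^{-t}].
\]
Thus $S\cap[\eta,1]$ is a compact set, well ordered by $>$, which becomes empty after finitely many passages to the derived set. Its order type is therefore less than $\omega^\omega$. Hence $S$ has order type at most $\omega^\omega$. Equality follows from Theorem \ref{known}, since $S\supseteq\Pr(\cG)$.\qed

\section{Discussion}

The bound on the rank in the Main Theorem cannot be dropped. The complement of $(1,\dots,1)$ in the additive group $(\mathbb Z/2\mathbb Z)^r$ is transverse. Its Cartesian powers have densities $(1-2^{-r})^t$, and these are dense in $[0,1]$ as $r$ and $t$ vary.

Nor can subgroups be replaced by cosets, even with two variables. Given $a_3,\dots,a_t\in\{0,1,2,3\}$, we can choose pairwise disjoint cosets in $\mathbb Z/2^t\mathbb Z$, exactly $a_i$ of them of index $2^i$, because $\sum a_i2^{-i}<1$. Let $X$ be the union of the squares $A\times A$ of these cosets. Every section of $X$ is empty or a coset, but the densities $\sum a_i4^{-i}$ are dense in $[0,1/16]$.

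One also cannot replace $xy=yx$ by an arbitrary equation. It was recently shown in \cite{A} that, when $n$ is not square-free, the proportion of solutions of $x^n=1$ in a finite group can be less than $1$ and arbitrarily close to it. Direct powers then give a dense set of values.

The third conjecture is more delicate than the other two. By Corollary \ref{cor}, the set $\Pr_k(\cG)$ is good for every $k$, but it need not contain its non-zero limit points.

\begin{proposition}\label{fail}
If $k\geq9$, then $2^{-k}$ is a limit point of $\Pr_k(\cG)$ which does not belong to $\Pr_k(\cG)$.
\end{proposition}

\begin{proof}
For odd $n$, the dihedral group of order $2n$ has $n^k+n(2^k-1)$ commuting $k$-tuples, so $2^{-k}$ is a limit point. If $G$ has an abelian subgroup of index at most $2$, then clearly $\Pr_k(G)>2^{-k}$.

Suppose that $G$ has no such subgroup. For $H\leq G$, let $f_t(H)$ be the number of commuting $t$-tuples in $H$, divided by $|G|^t$. Then $f_0(H)=1$ and
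\[
f_t(H)=\frac1{|G|}\sum_{x\in H}f_{t-1}(C_H(x)).
\]
If $(G:H)\geq3$, then $f_t(H)\leq3^{-t}$. If $(G:H)=2$, then $H$ is non-abelian, so $(H:Z(H))\geq4$ and $f_t(H)\leq\frac18f_{t-1}(H)+\frac12\cdot3^{1-t}$. By induction, $f_t(H)\leq3^{1-t}$. In the same way $f_t(G)\leq\frac14f_{t-1}(G)+3^{2-t}$, which gives $f_t(G)\leq36\cdot3^{-t}$. For $k\geq9$ it follows that $\Pr_k(G)\leq36\cdot3^{-k}<2^{-k}$.
\end{proof}

Two questions remain. We have not been able to decide whether $\cD_r$ is closed for $r\geq3$, since Lemma \ref{reg} deals only with two variables. Also, the proof of Lemma \ref{key} gives no explicit value for $\epsilon_{l,r}$, and it would be interesting to know how this gap depends on $r$.

\end{document}
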